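# Station-by-station analysis of Brownian networks of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns reflected Brownian motion in an orthant when its stationary distribution is not of product form. The first main result is a first-order form of the basic adjoint relationship, built from the sensitivity of the process to its past input. It gives a formula for the hazard rate of each marginal. The second main result bounds these hazard rates in Brownian models of generalized Jackson networks, with constants that depend neither on the number of stations nor on their loads. As a consequence, the square-root rule for capacity allocation is optimal up to an explicit factor, for arbitrary holding costs.

## 1. Introduction

How should a fixed budget be divided over the servers of a network? Under product form, the mean queue length at a station depends only on that station's own capacity, and the answer is the square-root rule of Kleinrock (1964); see also Wein (1989). Without product form, a queue length can depend on every capacity. This difficulty led Dieker and Gao (2014) to study the derivative of a constrained diffusion with respect to its drift, and it motivates the simulation-based method of Dieker, Ghosh and Squillante (2017).

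In practice the difficulty is often bypassed by decomposition (Whitt, 1983), which treats each station as a single queue whose arrivals have some effective variability. Decomposition comes without error bounds, and the effective variability can be dictated by a server many steps upstream (Suresh and Whitt, 1990). Our goal is to prove a decomposition principle for the Brownian model that is valid at any size and any loads.

The paper contains two main theorems. The first applies to every stable Harrison–Reiman reflected Brownian motion with nonsingular covariance. It states that the stationary distribution satisfies a first-order relationship with a bounded matrix coefficient $\Theta(z)$, which solves the skew-symmetry equation at each state $z$. In particular, the hazard rate of the queue length $Z_i$ at level $x$ is
$$\delta_i\big/\mathbb E[\Theta_{ii}(Z)\mid Z_i=x],$$
where $\delta_i$ is the excess capacity of station $i$.

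The second theorem bounds $\Theta$ for Brownian models of generalized Jackson networks. Together with a simpler lower bound, it gives for every station
$$\frac{c_i^2}{4\pi G_{ii}^2}\,\frac{\lambda_i}{\delta_i}\ \le\ \mathbb EZ_i\ \le\ (1+\kappa)\,\frac{\lambda_i}{\delta_i},\qquad \mathbb P(Z_i>x)\le \exp\Big(-\frac{\delta_ix}{(1+\kappa)\lambda_i}\Big).\tag{1.1}$$
Here $\lambda_i$ is the throughput, $c_i^2$ is the squared coefficient of variation (SCV) of the service times, and $G_{ii}$ is the mean number of visits to $i$ by a customer starting there. The constant $\kappa$ involves only SCVs and ratios of throughputs. The number of stations, the lengths of the routes and the capacities of the other stations do not appear. If routes between stations are unique, the throughput ratios disappear as well, and the effective arrival variability is a convex combination of the upstream SCVs and 1.

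The idea is as follows. Shifting the driving Brownian motion in time preserves its law, and the derivative of the state under this shift reveals the idleness rates. Gaussian integration by parts turns this derivative into a quadratic expression in the sensitivity of the present state to past input. That sensitivity is the law of a random walk running backward in time, so the quadratic expression involves two walkers. It is antisymmetric in them, so their contributions cancel once they have met. Only the first meeting remains, however large the network is.

Earlier estimates of the right order for a single station concern a fixed network in a limiting regime. Gamarnik and Zeevi (2006) let all excess capacities vanish at the same rate. Guang, Chen and Dai (2024) let them vanish at widely separated rates, where product form emerges in the limit (Guang, Chen, Dai and Glynn, 2025). Blanchet and Chen (2020) and Banerjee and Brown (2023) let the dimension grow, and study convergence to stationarity under conditions on the routing and the drift. For one station, Whitt and You (2018) showed that the heavy-traffic departure variability is a convex combination of the arrival and service SCVs. The program of Dieker and Gao was continued by Lipshutz and Ramanan (2021), whose pathwise derivatives are used by Lu and Zhu (2026) to prove uniqueness for the signed adjoint relationship. We know of no earlier bound like (1.1), and of no size-independent guarantee for the square-root rule with arbitrary costs.

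The closest precedent for the method is Gu and Quastel (2024). They combine Gaussian integration by parts with cancellation after a first meeting to reprove that Brownian motion is invariant for the KPZ equation. For related links between covariances and coalescence in exactly solvable models, see Gu, Quastel and Xian (2026) and Rassoul-Agha, Shen, Zhang and Zheng (2026). Here the mechanism is applied where the invariant law is unknown, and to networks with feedback and overtaking. A random walk representation of the derivative process appears in Banerjee and Brown (2023). The coefficient $\Theta$ is a Stein kernel in the spirit of Nourdin and Peccati (2009).

Section 2 describes the result for queues in series. Section 3 introduces the model, and Section 4 states the main results and their limitations. Sections 5 and 6 prove the two main theorems. Section 7 proves the lower bound and the applications, and the appendix contains a deterministic approximation lemma.

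### Notation

We write $R^k$ for the $k$th column of $R$, $P_k$ for the $k$th row of $P$, and $e_k$ for the $k$th unit vector. The identity matrix is $I$, the vector of ones is $\mathbf 1$, and $\top$ denotes transpose. A prime denotes a derivative. We set $x^-=\max(-x,0)$ and $\|f\|_T=\sup_{[0,T]}|f|$. The space $C_b^1$ consists of the bounded continuously differentiable functions on $\mathbb R^J$ with bounded gradient.

## 2. A motivating result for queues in series

Consider $J$ stations in series with throughput $\lambda$, arrival SCV $c_0^2$, service SCVs $c_1^2,\dots,c_J^2>0$ and excess capacities $\delta_1,\dots,\delta_J>0$. The queue lengths satisfy
$$dZ_i=(\delta_{i-1}-\delta_i)\,dt+\sqrt\lambda\,(c_{i-1}\,dW_{i-1}-c_i\,dW_i)+dY_i-dY_{i-1}.$$
The $W_k$ are independent standard Brownian motions, $Y_i$ is the regulator that keeps $Z_i$ nonnegative, and $\delta_0=Y_0=0$.

**Theorem 1.** *In stationarity, the hazard rate of $Z_i$ lies almost everywhere between*
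$$\frac{2\delta_i}{\lambda\,(c_i^2+\max_{k<i}c_k^2)}\qquad\text{and}\qquad\frac{2\delta_i}{\lambda\,(c_i^2+\min_{k<i}c_k^2)}.$$

The two bounds coincide when the upstream SCVs are equal, so their constants cannot be improved. The difficulty lies in isolating one station. The partial sums $Z_1+\dots+Z_i$ are convex in the noise and can be compared with their product-form counterparts. But $Z_i$ is the difference of two such sums, each of which may be arbitrarily larger than $Z_i$.

An informal picture explains the theorem. Start at station $i$ at time 0, go back to the last time it was empty, move to station $i-1$, and repeat until the source 0 is reached. Start a second such path at station $i-1$. If $K<i$ is the place where the paths first meet, then station $i$ behaves like a single queue with arrival SCV $c_K^2$. We make this precise for a smoothed model in Section 6. Theorem 1 is a special case of Corollary 1 and Theorem 3 below.

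## 3. Brownian networks and the reflection map

Let $P$ be a $J\times J$ substochastic matrix with zero diagonal and spectral radius less than one. Put $R=I-P^\top$ and $G=(I-P)^{-1}$, so that $R^{-1}=G^\top\ge0$.

For every continuous $x$ with $x(0)\ge0$, there is a unique continuous nondecreasing $y$ with $y(0)=0$ such that $z=x+Ry\ge0$ and $y_i$ increases only when $z_i=0$. This *regulator* satisfies
$$y_i=\Phi\big(x_i-(P^\top y)_i\big),\qquad \Phi(f)(t)=\sup_{s\le t}f(s)^-\tag{3.1}$$
(Harrison and Reiman, 1981). It is also the smallest nondecreasing $y$ with $y(0)=0$ and $x+Ry\ge0$ (Chen and Yao, 2001, Theorem 7.2).

**Definition 1 (Brownian network).** Let $\delta\in(0,\infty)^J$, and let $B$ be a driftless Brownian motion with positive definite covariance matrix $\Sigma$. The Brownian network is the process $Z=X+RY$, where $X(t)=Z(0)-R\delta t+B(t)$ and $Y$ is the regulator of $X$.

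By Harrison and Williams (1987), $Z$ has a unique stationary distribution $\pi$, and $\pi$ has a density. The boundary measures are
$$\nu_i(\cdot)=\mathbb E_\pi\int_0^1 1\{Z(s)\in\cdot\}\,dY_i(s).$$
When $Z$ appears without a time argument inside an expectation or probability, it has law $\pi$.

**Definition 2 (Generalized Jackson type).** Let $\alpha\ge0$ be a vector of external arrival rates such that $\lambda=G^\top\alpha>0$. To each station $k$ with $\alpha_k>0$ attach a *source* $k^\circ$, and put $\lambda_{k^\circ}=\alpha_k$. Stations and sources are called *nodes*. The network is of generalized Jackson type if, for some SCVs $c_x^2\ge0$ indexed by the nodes,
$$\Sigma=\sum_k\Big[\alpha_kc_{k^\circ}^2\,e_ke_k^\top+\lambda_kc_k^2\,R^k(R^k)^\top+\lambda_k\big(\operatorname{diag}(P_k)-P_k^\top P_k\big)\Big].\tag{3.2}$$

The three terms are the arrival, service and routing noise in the heavy-traffic limit of Reiman (1984). Station $i$ has capacity $\lambda_i+\delta_i$. With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_J)$, the traffic equation $\lambda=\alpha+P^\top\lambda$ turns (3.2) into
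$$\Sigma=R\Lambda+\Lambda R^\top+\sum_k\lambda_k(c_k^2-1)R^k(R^k)^\top+\sum_k\alpha_k(c_{k^\circ}^2-1)e_ke_k^\top.\tag{3.3}$$

A *route* from $k$ to $i$ is a sequence of stations $k=k_0,\dots,k_m=i$ with $m\ge0$ and all $P_{k_lk_{l+1}}>0$. Repetitions are allowed. The routes from $k^\circ$ are those from $k$.

## 4. Main results

### 4.1. A first-order adjoint relationship

**Theorem 2.** *For every Brownian network, there is a measurable matrix-valued function $\Theta$ on $\mathbb R_+^J$ such that, for all $i$ and all $g\in C_b^1$,*
$$\delta_i\int g\,d\pi-\int g\,d\nu_i=\sum_j\int\Theta_{ij}\,\partial_jg\,d\pi.\tag{4.1}$$
*Moreover, $\pi$-almost everywhere,*
$$R\Theta+(R\Theta)^\top=\Sigma,\qquad |\Theta_{ij}|\le\sum_{k,l}G_{ki}|\Sigma_{kl}|.\tag{4.2}$$

Taking $g=R^i\cdot\nabla f$ and summing over $i$ recovers the classical basic adjoint relationship. For a constant diagonal $\Theta$, the first part of (4.2) is the skew-symmetry condition for product form. The bound in (4.2) does not involve $\delta$.

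**Corollary 1.** *Let $f_i$ be the stationary density of $Z_i$, and let $\theta_i(x)=\mathbb E[\Theta_{ii}(Z)\mid Z_i=x]$. Then $\theta_i(x)f_i(x)=\delta_i\mathbb P(Z_i>x)$ for almost every $x>0$, and $\mathbb EZ_i=\mathbb E\Theta_{ii}(Z)/\delta_i$. If $\Theta_{ii}\le\theta^+$, then $\mathbb P(Z_i>x)\le e^{-\delta_ix/\theta^+}$. If $\Theta_{ii}\ge\theta^->0$, then $\mathbb P(Z_i>x)\ge e^{-\delta_ix/\theta^-}$.*

### 4.2. Bounds that do not depend on the size of the network

From here on, all statements in this section concern networks of generalized Jackson type. Set
$$\kappa=\max_{\text{sources }x}|c_x^2-1|+\max_{\text{stations }j,k}\frac{\lambda_j}{\lambda_k}\,|c_k^2-1|.$$

**Theorem 3 (Decomposition).** *The function $\Theta$ can be chosen so that the following hold $\pi$-almost everywhere.*

1. *For all stations $i,j$, we have $|\Theta_{ij}-\lambda_i1\{i=j\}|\le\kappa\lambda_i$.*
2. *There are measurable functions $w_{ix}$, vanishing unless node $x$ has a route to $i$, such that $\sum_x\lambda_x|w_{ix}|\le\lambda_i$ and*
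$$\Theta_{ii}=\frac{\lambda_i}{2}\Big[c_i^2+1+\sum_xw_{ix}\,(c_x^2-1)\Big].\tag{4.3}$$
3. *If no station has more than one route to $i$, then $w_{ii}=0$, $w_{ix}\ge0$ and $\sum_xw_{ix}\le1$. The last inequality is an equality if all routing probabilities along these routes equal one.*

Part 1 and Corollary 1 give the upper bounds in (1.1), and a matching lower bound on the tail when $\kappa<1$. Let $c_-^2$ and $c_+^2$ be the minimum and maximum of 1 and all SCVs. Under the condition of part 3,
$$\tfrac12\lambda_i(c_i^2+c_-^2)\le\Theta_{ii}\le\tfrac12\lambda_i(c_i^2+c_+^2).\tag{4.4}$$
This covers all tree networks, and also networks such as the butterfly.

The throughput ratios can be avoided in one further situation. Summing absolute values in (3.2) gives $\sum_l|\Sigma_{kl}|\le6c_+^2\lambda_k$. Hence (4.2) yields
$$\Theta_{ii}\le6c_+^2\,\ell_i\,\lambda_i,\qquad \ell_i=\sum_k\lambda_kG_{ki}/\lambda_i,\tag{4.5}$$
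where $\ell_i$ is the mean number of services that a customer leaving $i$ has received so far.

The next result supplies the lower bound in (1.1) for every $\kappa$.

**Proposition 1.** *For every station, $\mathbb EZ_i\ge\lambda_ic_i^2/(4\pi G_{ii}^2\delta_i)$.*

Theorem 3 also shows that Jackson's product form is stable under changes of the SCVs, uniformly in size and load.

**Corollary 2.** *Let $S$ be any set of $m$ stations. The 1-Wasserstein distance, in the $\ell^1$ norm, between $(\delta_jZ_j/\lambda_j)_{j\in S}$ and a vector of independent unit exponential variables is at most $\kappa m^2$.*

### 4.3. Capacity allocation

Fix holding costs $h_i>0$, capacity prices $r_i>0$ and a budget $b>0$. Keeping $\Sigma$ fixed, we wish to minimize $C(\delta)=\sum_ih_i\mathbb EZ_i$ subject to $\sum_ir_i\delta_i\le b$. The square-root rule is
$$\delta_i^*=b\,\frac{\sqrt{h_i\lambda_i/r_i}}{\sum_k\sqrt{h_k\lambda_kr_k}}.$$

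**Corollary 3.** *Suppose all SCVs are positive. Then $C(\delta^*)\le\rho\,\inf C$, where one can take*

1. $\rho=4\pi\min\{1+\kappa,\ 6c_+^2\max_i\ell_i\}\,\max_i(G_{ii}^2/c_i^2)$ *for every network;*
2. $\rho=(1+\kappa)/(1-\kappa)$ *if $\kappa<1$;*
3. $\rho=c_+^2/c_-^2$ *if there is at most one route from any station to any other, and no cycle.*

These results have two limitations. First, we do not know whether the upper bound holds with a constant depending only on the SCVs when routes are long, routes are not unique and throughputs are very unequal, all at once. Second, we do not know whether $G_{ii}$ can be removed from Proposition 1. All statements are about the Brownian model.

## 5. Time shifts and proof of Theorem 2

We replace reflection by a smooth penalty, prove (4.1) for the penalized process, and then remove the penalty.

### 5.1. The penalized network

For $n\ge1$, let
$$V_n(x)=n^{-1}\log(1+e^{-n^2x}),\qquad U_n(x)=V_n(x)-x/n.$$
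Then
$$V_n(x)\ge nx^-,\qquad V_n(x)\le1/n\ \text{ for }x\ge0,\qquad 1/n\le-U_n'\le n+1.\tag{5.1}$$
Write $B=\sigma W$, where $W$ is a two-sided standard Brownian motion in $\mathbb R^J$ and $\sigma\sigma^\top=\Sigma$. With $U_n$ acting coordinatewise, consider
$$dZ^n=R\big(U_n(Z^n)-\delta\big)\,dt+dB.\tag{5.2}$$

Let $(\vartheta_tW)(s)=W(t+s)-W(t)$. We write $\mathcal D$ for the Malliavin derivative with respect to $W$, and $\mathbb D^{1,2}$ for its domain (Nualart, 2006, Chapter 1).

Given a solution of (5.2), let $D(t)$ be the diagonal matrix with entries $D_k(t)=-U_n'(Z_k^n(t))$. Define $M(s,t)$ for $s\le t$ by
$$\partial_tM(s,t)=-RD(t)M(s,t),\qquad M(s,s)=I.$$
Put $M(s)=M(s,0)$, so that
$$M'(s)=M(s)RD(s),\qquad M(0)=I.\tag{5.3}$$
The integral $\int_{-\infty}^0M(s)\,ds$ is the derivative of $Z^n(0)$ with respect to the drift. Thus $M$ is the time density of the penalized analog of the derivative process of Dieker and Gao (2014).

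**Lemma 1.** *The entries of $M(s,t)$ lie in $[0,1]$ and are at most $Ce^{-c(t-s)}$, for deterministic $C,c>0$ depending on $n$. Equation (5.2) has an adapted solution on $\mathbb R$ with $Z^n(t)=Z^n(0)\circ\vartheta_t$. Moreover, $Z^n(0)\in\mathbb D^{1,2}$ and $\mathcal D_sZ^n(0)=M(s)\sigma\,1\{s\le0\}$.*

*Proof.* The matrix $-RD$ has nonnegative off-diagonal entries and nonpositive column sums. Hence $M\ge0$, with column sums at most one. The vector $\chi=G\mathbf 1$ satisfies $\chi\ge\mathbf 1$ and $\chi^\top R=\mathbf 1^\top$. Therefore
$$\partial_t\,\chi^\top M=-\mathbf 1^\top DM\le-(n\max_k\chi_k)^{-1}\chi^\top M,$$
which gives the exponential bound.

This argument uses only that $D$ is diagonal with entries in $[1/n,n+1]$. By the mean value theorem, it also applies to the difference of two solutions of (5.2).

Let $Z^{[r]}$ be the solution started from 0 at time $-r$. For $r\le\tilde r\le r+1$,
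$$|Z^{[\tilde r]}(t)-Z^{[r]}(t)|\le Ce^{-c(t+r)}\,|Z^{[\tilde r]}(-r)|,$$
and the last factor is bounded in $L^2$ uniformly in $r$. So $Z^{[r]}$ converges as $r\to\infty$, and the limit is an adapted solution that commutes with the shifts.

The Malliavin derivative of $Z^{[r]}(0)$ is its own matrix $M(s)\sigma$, restricted to $s\in[-r,0]$ (Nualart, 2006, Theorem 2.2.1). These derivatives converge in $L^2(\Omega\times\mathbb R)$ by dominated convergence. Since $\mathcal D$ is closed, the last claim follows. ∎

### 5.2. Integration by parts along the shift

The next lemma is the standard formula for the generator of a second-quantized group. We include its proof.

**Lemma 2.** *Let $F,\Psi\in\mathbb D^{1,2}$. Suppose $s\mapsto\mathcal D_sF$ is absolutely continuous, with derivative in $L^2(\Omega\times\mathbb R)$. Then*
$$\frac d{dt}\,\mathbb E[\Psi\cdot(F\circ\vartheta_t)]\Big|_{t=0}=-\mathbb E\int_{\mathbb R}\langle\mathcal D_s\Psi,\ \partial_s\mathcal D_sF\rangle\,ds.$$

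*Proof.* Let $f_m$ and $\psi_m$ be the symmetric kernels in the chaos expansions of $F$ and $\Psi$. Then
$$\mathbb E[\Psi\cdot(F\circ\vartheta_t)]=\sum_{m\ge0}m!\,\langle\psi_m,f_m(\cdot-t)\rangle,$$
where all $m$ time arguments are shifted. The assumptions say that $\sum m\,m!\|\psi_m\|^2$ and $\sum m\,m!\|\partial_1f_m\|^2$ are finite, where $\partial_1$ is the weak derivative in the first time argument.

By symmetry, $f_m$ has a square-integrable weak derivative in each time argument. The $m$th term of the series therefore has the continuous derivative $-m\,m!\langle\psi_m,(\partial_1f_m)(\cdot-t)\rangle$. These derivatives are summable uniformly in $t$ by the Cauchy–Schwarz inequality. At $t=0$, their sum is the chaos expansion of the asserted right-hand side. ∎

Define the random matrix
$$\Theta^n=R^{-1}\int_{-\infty}^0M'(s)\,\Sigma\,M(s)^\top ds.\tag{5.4}$$

**Proposition 2.** *For every continuously differentiable $g$ with bounded gradient,*
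$$\mathbb E\big[g(Z^n(0))\,\big(\delta-U_n(Z^n(0))\big)\big]=\mathbb E\big[\Theta^n\,\nabla g(Z^n(0))\big].\tag{5.5}$$

*Proof.* Let $\Xi(t)=\int_{-\infty}^te^{s-t}dB(s)$ and $F=Z^n(0)-\Xi(0)$. Then
$$\mathcal D_sF=(M(s)-e^sI)\,\sigma\,1\{s\le0\}.$$
This is continuous at $s=0$, and its derivative decays exponentially. So Lemma 2 applies to each coordinate of $F$.

Since $d\Xi=-\Xi\,dt+dB$, the process $F\circ\vartheta_t=Z^n(t)-\Xi(t)$ has the $L^2$-derivative $R(U_n(Z^n(t))-\delta)+\Xi(t)$. Take $\Psi=g(Z^n(0))$. As a column vector, $\mathcal D_s\Psi=\sigma^\top M(s)^\top\nabla g(Z^n(0))$ for $s\le0$. Lemma 2 gives
$$\mathbb E\big[\Psi\,\big\{R(U_n(Z^n(0))-\delta)+\Xi(0)\big\}\big]=-\mathbb E\int_{-\infty}^0(M'(s)-e^sI)\,\sigma\,\mathcal D_s\Psi\,ds.$$
Gaussian integration by parts gives $\mathbb E[\Psi\,\Xi(0)]=\mathbb E\int_{-\infty}^0e^s\sigma\mathcal D_s\Psi\,ds$. Subtract this identity and multiply by $-R^{-1}$. ∎

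For fixed $i$ and $j$, let $u(s)$ be the $i$th row of $R^{-1}M(s)$, and let $v(s)$ be the $j$th row of $M(s)$. Then
$$\Theta^n_{ij}=\int_{-\infty}^0u'(s)\,\Sigma\,v(s)^\top ds.\tag{5.6}$$
We also need $H=R^{-1}MR$. By (5.3), it satisfies
$$H'=HDR,\qquad H(0)=I,\qquad (R^{-1}M)'=HD.\tag{5.7}$$

**Lemma 3.** *We have $0\le v_k\le1$, $u_k'\ge0$ and $\int_{-\infty}^0u_k'\,ds=G_{ki}$. The matrix $\Theta^n$ satisfies (4.2).*

*Proof.* The bounds on $v$ are in Lemma 1. As $s$ decreases, $H$ evolves according to $-DR$, whose off-diagonal entries are nonnegative. Hence $H\ge0$, and $u'\ge0$ by (5.7). Also $u_k(0)=G_{ki}$ and $u_k(-\infty)=0$.

The bound in (4.2) now follows from (5.6). Finally,
$$R\Theta^n+(R\Theta^n)^\top=\int_{-\infty}^0(M\Sigma M^\top)'\,ds=\Sigma.\qquad∎$$

### 5.3. Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* We first prove tightness. Let $g_0$ be continuously differentiable and zero on $(-\infty,0]$, with $0\le g_0'\le1$ and $g_0(x)\ge x-1$. For $n\ge2/\delta_i$, we have $\delta_i-U_n\ge\delta_i/2$ on $[0,\infty)$. The $i$th row of (5.5) with $g(z)=g_0(z_i)$, together with Lemma 3, shows that the positive part of $Z_i^n(0)$ has mean bounded uniformly in $n$.

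Taking $g=1$ in (5.5) and using (5.1) gives
$$n\,\mathbb EZ_i^n(0)^-\le\mathbb EV_n(Z_i^n(0))=\delta_i+\mathbb EZ_i^n(0)/n.\tag{5.8}$$
Thus $Z^n(0)$ is bounded in $L^1$, its negative part tends to zero, and $\mathbb EV_n(Z^n_i(0))\to\delta_i$.

Along a subsequence, $(Z^n(0),\Theta^n)$ converges in law to a pair $(Z(0),\Theta^\infty)$, where $Z(0)\ge0$ is integrable. Each pair $(Z^n(0),\Theta^n)$ is independent of the increments of $B$ after time 0. We may therefore realize the convergence almost surely and drive all processes on $[0,\infty)$ by one independent Brownian motion.

Let $(Z,Y)$ be the Brownian network started from $Z(0)$. By Lemma 6 in the appendix, $\int_0^\cdot U_n(Z^n)\,ds\to Y$ and $Z^n\to Z$ locally uniformly. Hence $Z$ is stationary, so $Z(0)$ has law $\pi$. Taking expectations in $Z(1)-Z(0)=R(Y(1)-\delta)+B(1)$ gives $\mathbb EY(1)=\delta$.

The nondecreasing processes $\hat Y_i^n=\int_0^\cdot V_n(Z_i^n)\,ds$ also converge to $Y_i$ locally uniformly. So for $g\in C_b^1$,
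$$\int_0^1g(Z^n)\,d\hat Y_i^n\to\int_0^1g(Z)\,dY_i\quad\text{almost surely}.$$
By (5.8), $\mathbb E\hat Y_i^n(1)\to\mathbb EY_i(1)$, so the variables $\hat Y^n_i(1)$ are uniformly integrable. Using stationarity and $\mathbb E|Z^n_i(0)|/n\to0$, we obtain
$$\mathbb E[g(Z^n(0))\,U_n(Z_i^n(0))]\to\int g\,d\nu_i.$$

The other terms in (5.5) converge by bounded convergence. This proves (4.1) with
$$\Theta(z)=\mathbb E[\Theta^\infty\mid Z(0)=z].$$
The constraints (4.2) are closed and convex, so they pass from $\Theta^n$ to $\Theta$. ∎

*Proof of Corollary 1.* Take $g(z)=\int_0^{z_i}\psi$, with $\psi$ continuous and compactly supported in $(0,\infty)$. Since $\nu_i$ is concentrated on $\{z_i=0\}$, relation (4.1) reads
$$\delta_i\int\psi(x)\,\mathbb P(Z_i>x)\,dx=\int\psi(x)\,\theta_i(x)f_i(x)\,dx.$$
This proves the first claim, and integrating it over $x$ gives the second. The tail bounds follow by integrating the resulting differential inequalities from $\mathbb P(Z_i>0)=1$. ∎

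## 6. Backward walks and proof of Theorem 3

We now assume (3.2), fix $n$, and condition on the path of $Z^n$. The rates $D_k(s)$ are then deterministic.

### 6.1. Representation by walkers

A *walker* moves on the nodes while $s$ decreases from 0. At station $l$ it jumps at rate $D_l(s)$. It then moves to station $k$ with probability $\lambda_kP_{kl}/\lambda_l$, and to the source $l^\circ$ with probability $\alpha_l/\lambda_l$. These probabilities sum to one by the traffic equation. Sources are absorbing.

The successive positions of a walker form a Markov chain whose law does not depend on $D$. Since $D_l\ge1/n$ and $P$ has spectral radius less than one, every walker is eventually absorbed.

Written out, (5.7) says
$$-H_{lk}'=-H_{lk}D_k+\sum_mH_{lm}D_mP_{km}.$$
After multiplication by $\lambda_k/\lambda_l$, this is the forward equation of the walker. A walker started at station $l$ is therefore at station $k$ at time $s$ with probability $\lambda_kH_{lk}(s)/\lambda_l$. It is at the source $k^\circ$ with probability
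$$\frac{\alpha_k}{\lambda_l}\int_s^0H_{lk}D_k\,dr=\frac{\alpha_k}{\lambda_l}\big(G_{kl}-(R^{-1}M(s))_{lk}\big).$$

Let $p(s)$ and $q(s)$ be the laws of walkers started at $i$ and $j$. Let $\hat q(s)$ be the law of a walker whose initial position is obtained by one jump from $j$. The preceding formulas, with $RH=MR$, give
$$p_k=\frac{\lambda_k}{\lambda_i}(uR)_k,\qquad q_k-\hat q_k=\frac{\lambda_k}{\lambda_j}(vR)_k,\qquad p_{k^\circ}'=-\frac{\alpha_k}{\lambda_i}u_k',\qquad q_{k^\circ}-\hat q_{k^\circ}=-\frac{\alpha_k}{\lambda_j}v_k.\tag{6.1}$$
The last identity accounts for the initial mass $\alpha_j/\lambda_j$ of $\hat q$ at $j^\circ$.

**Lemma 4.** *With $I_x=\int_{-\infty}^0p_x'\,(q_x-\hat q_x)\,ds$, we have*
$$\Theta^n_{ij}=\lambda_i1\{i=j\}+\lambda_i\lambda_j\sum_x\frac{c_x^2-1}{\lambda_x}\,I_x.\tag{6.2}$$

*Proof.* Substitute (3.3) into (5.4). Since $D$ and $\Lambda$ commute, (5.3) gives
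$$M'(R\Lambda+\Lambda R^\top)M^\top=M'R\Lambda M^\top+MR\Lambda(M')^\top=(MR\Lambda M^\top)'.$$
So $R\Lambda+\Lambda R^\top$ contributes exactly $\Lambda$ to $\Theta^n$.

By (5.6), the remaining terms of (3.3) contribute
$$\sum_k\lambda_k(c_k^2-1)\int_{-\infty}^0(uR)_k'\,(vR)_k\,ds+\sum_k\alpha_k(c_{k^\circ}^2-1)\int_{-\infty}^0u_k'v_k\,ds\tag{6.3}$$
to $\Theta^n_{ij}$. Now apply (6.1). ∎

### 6.2. The first meeting

The next lemma rests on the path-switching argument of Karlin and McGregor (1959).

**Lemma 5.** *Consider two independent walkers with arbitrary initial distributions, and with laws $a(s)$ and $\tilde a(s)$. Let $m_x$ be the probability that they start at different nodes and first meet at $x$, through a jump of the first walker. Define $\tilde m_x$ in the same way for a jump of the second walker. Then*
$$2\int_{-\infty}^0a_x'\tilde a_x\,ds=a_x(0)\tilde a_x(0)-a_x(-\infty)\tilde a_x(-\infty)+\tilde m_x-m_x.\tag{6.4}$$
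*In particular, $\sum_k|\int_{-\infty}^0a_k'\tilde a_k\,ds|\le1/2$, where the sum is over the stations.*

*Proof.* Write $2a_x'\tilde a_x=(a_x\tilde a_x)'+(a_x'\tilde a_x-a_x\tilde a_x')$. Let $Q_{yx}(s)$ be the jump rate from $y$ to $x$. The forward equations give
$$a_x'\tilde a_x-a_x\tilde a_x'=\sum_{y\ne x}Q_{yx}\,(a_x\tilde a_y-a_y\tilde a_x),$$
because the terms for jumps out of $x$ cancel.

By the strong Markov property, the two walkers are exchangeable from their first meeting on. Hence
$$a_x\tilde a_y-a_y\tilde a_x=\gamma_{xy}-\gamma_{yx},$$
where $\gamma_{xy}(s)$ is the probability that the first walker is at $x$, the second is at $y$, and they have not yet met. The integrals of $\sum_yQ_{yx}\gamma_{xy}$ and $\sum_yQ_{yx}\gamma_{yx}$ are $\tilde m_x$ and $m_x$, respectively. This proves (6.4).

For a station $k$, we have $a_k(-\infty)=0$. The remaining three terms in (6.4) are probabilities of events that are disjoint, also for different $k$. This proves the last claim. ∎

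### 6.3. Proof of Theorem 3

We prove the three statements for $\Theta^n$, with random weights $w^n_{ix}$. These weights will be bounded uniformly in $n$ and determined by the past of $B$. They can therefore be included in the subsequential limit and the conditional expectation in Section 5.3. All the statements are closed and convex in $(\Theta,w)$, so they pass to the limit.

*Part 1.* Applying Lemma 5 to $(p,q)$ and to $(p,\hat q)$ gives $\sum_k|I_k|\le1$, where the sum is over the stations. So the stations contribute at most $\lambda_i\max_k(\lambda_j/\lambda_k)|c_k^2-1|$ in absolute value to the sum in (6.2).

The sources contribute the second sum in (6.3). By Lemma 3, $0\le\int u_k'v_k\,ds\le G_{ki}$. Since $\sum_k\alpha_kG_{ki}=\lambda_i$, their contribution is at most $\lambda_i\max_k|c_{k^\circ}^2-1|$ in absolute value. Adding the two bounds proves part 1.

*Part 2.* Take $j=i$, so that $q=p$. Apply Lemma 5 with $a=p$ and $\tilde a=\hat q$. These walkers start at different nodes because $P_{ii}=0$. They have the same absorption distribution, so $p(-\infty)=\hat q(-\infty)$. Since $2\int p_x'p_x\,ds=1\{x=i\}-p_x(-\infty)^2$, we obtain
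$$2I_x=1\{x=i\}+m_x-\tilde m_x.$$
Substitution in (6.2) gives (4.3) with
$$w^n_{ix}=\lambda_i(m_x-\tilde m_x)/\lambda_x.$$
Clearly $\sum_x\lambda_x|w^n_{ix}|\le\lambda_i$. The walkers visit only nodes that have a route to $i$, so the other weights vanish.

*Part 3.* Suppose routes to $i$ are unique. Then no walker returns to $i$, so $w^n_{ii}=0$. For a node $x\ne i$ with a route to $i$, let $\varpi_x\le1$ be the product of the routing probabilities along it. Each of the two walkers visits $x$ with probability $\lambda_x\varpi_x/\lambda_i$.

If both visit $x$, they reach it along the same sequence of nodes. The second walker starts one step ahead and stays ahead until they meet. Hence $\tilde m_x=0$ and
$$m_x=(\lambda_x\varpi_x/\lambda_i)^2\,\mu_x,$$
where $\mu_x$ is the probability that two walkers forced to follow this sequence first meet at $x$.

Two walkers forced along a common sequence from $i$ to a source must meet, at the latest in that source. So the $\mu_x$ sum to one along each such sequence. It follows that $w^n_{ix}\ge0$ and
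$$\sum_xw^n_{ix}=\sum_{x\ne i}\frac{\lambda_x\varpi_x}{\lambda_i}\,\varpi_x\mu_x\le\sum_{x\ne i}\mathbb P(\text{the first walker visits }x)\,\mu_x=1.$$
Equality holds if every $\varpi_x$ equals one. ∎

For queues in series, routes are unique and routing is deterministic. By (4.3), $2\Theta_{ii}/\lambda-c_i^2$ is then a convex combination of $c_0^2,\dots,c_{i-1}^2$. Theorem 1 follows from Corollary 1.

## 7. The lower bound and proofs of Corollaries 2 and 3

*Proof of Proposition 1.* Start $Z$ in stationarity and fix $t>0$. The net input to station $i$ is
$$N=X_i(t)-Z_i(0)-\sum_jP_{ji}Y_j(t)=Z_i(t)-Z_i(0)-Y_i(t).$$
It satisfies $N\le Z_i(t)$ and $\mathbb EN=-\delta_it$.

We claim that adding $R^i\varphi$ to $X$, with $\varphi$ continuous, nondecreasing and $\varphi(0)=0$, increases $N$ by at least $\varphi(t)/G_{ii}$. Let
$$d=R^{-1}e_i/G_{ii}-e_i.$$
Then $d\ge0$, $d_i=0$ and $R(e_i+d)=e_i/G_{ii}$. Hence
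$$X+R^i\varphi+R(Y+d\varphi)=Z+e_i\varphi/G_{ii}\ge0.$$
By minimality, the new regulator is at most $Y+d\varphi$. So $N$ increases by at least $(1-\sum_jP_{ji}d_j)\varphi(t)=\varphi(t)/G_{ii}$, as claimed.

By (3.2), we can write $B=\sqrt{\lambda_i}\,c_iR^i\beta+\tilde B$, where $\beta$ is a standard Brownian motion independent of $\tilde B$. Condition on $Z(0)$, on $\tilde B$, and on the bridge of $\beta$ over $[0,t]$. Then $N$ is a function of the standard normal variable $\zeta=\beta(t)/\sqrt t$. By the claim, this function increases with slope at least $c_i\sqrt{\lambda_it}/G_{ii}$. Therefore
$$\mathbb E|N|\ge\tfrac12\,\mathbb E|N(\zeta)-N(-\zeta)|\ge\frac{c_i}{G_{ii}}\sqrt{2\lambda_it/\pi}.$$
Since $Z_i(t)\ge\max(N,0)=(|N|+N)/2$, we conclude that
$$\mathbb EZ_i\ge\frac12\Big(\frac{c_i}{G_{ii}}\sqrt{2\lambda_it/\pi}-\delta_it\Big).$$
Maximizing over $t$ proves the proposition. ∎

*Proof of Corollary 2.* We apply Stein's method to one coordinate at a time. Put $\xi_j=\delta_jZ_j/\lambda_j$. Let $f$ be a bounded continuously differentiable function on $\mathbb R^S$ with $|\partial_jf|\le1$ for all $j$. Choose $i\in S$ to maximize $\delta_i/\lambda_i$.

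Let $\varepsilon$ be a unit exponential variable. Let $\bar f(x)$ be the expectation of $f(x)$ when $x_i$ is replaced by $\varepsilon$, and set
$$g(x)=\mathbb Ef(x+\varepsilon e_i)-\bar f(x).$$
Then $g$ vanishes on $\{x_i=0\}$ and $g-\partial_ig=f-\bar f$. Also $|\partial_ig|\le1$, and $|\partial_jg|\le2$ for $j\ne i$. By (4.1),
$$\mathbb E[f(\xi)-\bar f(\xi)]=\sum_{j\in S}\frac{\delta_j}{\lambda_j\delta_i}\,\mathbb E\big[(\Theta_{ij}(Z)-\lambda_i1\{i=j\})\,\partial_jg(\xi)\big].$$
By part 1 of Theorem 3 and the choice of $i$, the right-hand side is at most $\kappa(2m-1)$ in absolute value.

The function $\bar f$ depends on $m-1$ variables and satisfies the same assumptions as $f$. Induction bounds the total error by $\kappa\sum_{l=1}^m(2l-1)=\kappa m^2$. Kantorovich duality completes the proof. ∎

*Proof of Corollary 3.* By the Cauchy–Schwarz inequality, $\delta^*$ minimizes $C_0(\delta)=\sum_ih_i\lambda_i/\delta_i$ under the budget constraint. Suppose that $a_-\le\delta_i\mathbb EZ_i/\lambda_i\le a_+$ for all $i$ and all $\delta$. Then, for every feasible $\delta$,
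$$C(\delta^*)\le a_+C_0(\delta^*)\le a_+C_0(\delta)\le(a_+/a_-)\,C(\delta).$$
We now use Corollary 1 to find $a_\pm$. For statement 1, they come from part 1 of Theorem 3, (4.5) and Proposition 1. For statement 2, take $a_\pm=1\pm\kappa$. For statement 3, (4.4) allows $a_\pm=c_\pm^2$. ∎

## Appendix: Convergence of the penalized reflection map

**Lemma 6.** *Let $x^n$ and $x$ be continuous on $[0,T]$, with $x(0)\ge0$ and $\|x^n-x\|_T\to0$. Let $y^n$ solve $(y^n)'=U_n(x^n+Ry^n)$ with $y^n(0)=0$. Then $y^n$ converges uniformly to the regulator $y$ of $x$.*

*Proof.* For a continuous scalar function $f$, let $\Phi_n(f)$ be the solution $\eta$ of $\eta'=U_n(f+\eta)$ with $\eta(0)=0$. Since $U_n$ is decreasing, $\Phi_n(f)-\Phi_n(\tilde f)$ decreases whenever it exceeds $\|f-\tilde f\|_T$. Hence $\Phi_n$ is 1-Lipschitz in the uniform norm, as is $\Phi$.

Suppose $f$ is $L$-Lipschitz with $f(0)\ge0$. Put $\eta=\Phi_n(f)$ and $z=f+\eta$. By (5.1), $z'\ge-L+nz^-$ when $z<0$, so $z\ge-L/n$. When $z\ge0$, we have $\eta'\le1/n$. Considering the last time before $t$ at which $z\le0$, or time 0 if there is none, gives
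$$\eta(t)\le\Phi(f)(t)+T/n.$$

In particular, $z$ is bounded above by a constant $C$ independent of $n$, and so $\eta'\ge-C/n$. Together with $\eta(0)=0$ and $\eta(s)\ge-f(s)-L/n$, this gives
$$\eta(t)\ge\Phi(f)(t)-(L+CT)/n.$$
Thus $\Phi_n(f)\to\Phi(f)$ uniformly. By the Lipschitz property, this extends to all continuous $f$ with $f(0)\ge0$.

Finally, $y_i^n=\Phi_n(x_i^n-(P^\top y^n)_i)$. Comparing with (3.1), the numbers $\Delta_i=\|y_i^n-y_i\|_T$ satisfy $\Delta\le P^\top\Delta+o(1)$. Since $(I-P^\top)^{-1}\ge0$, we conclude that $\Delta\to0$. ∎
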